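# Recovering a Verra fourfold from two Lagrangian fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camere, G. Kapustka, M. Kapustka and Mongardi proved that a general fourfold of $K3^{[2]}$ type with a non-symplectic involution of invariant lattice $U(2)\oplus E_8(-2)$ or $U(2)\oplus D_4(-1)$ comes from conics on a symmetric, respectively singular, Verra fourfold. We give a short direct proof. The Poisson brackets between two Lagrangian fibrations yield a formula for the equation of the Verra fourfold, and the same formula covers both cases.

## 1. Introduction

We work over $\mathbb C$. A *Verra threefold* is a divisor $V'=\{F=0\}$ of bidegree $(2,2)$ in $\mathbb P^2\times\mathbb P^2$. Its *Verra fourfold* is the double cover $V=\{w^2=F\}\subset\mathbb P^9$. A $(1,1)$-conic on $V$ is a conic that projects onto a line in each factor. These conics move in pencils, parametrised by a fourfold $X_V$ that we recall in §3.

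Let $\iota$ be the involution acting by $\operatorname{diag}(-1,1,1)$ on both factors of $\mathbb P^2\times\mathbb P^2$. A *$D_4$ point* of $V'$ is a singularity of analytic type $z_1^2+z_2^2+z_3^3+z_4^3=0$.

Let $X$ be a fourfold of $K3^{[2]}$ type with Beauville–Bogomolov form $q$. Let $i$ be a non-symplectic involution of $X$, with invariant lattice $T\subset H^2(X,\mathbb Z)$. Then $X$ is projective and $T\subset\operatorname{Pic}X$ [Be2]. We use the following generality condition:

$$q(z)<-40\quad\text{for every nonzero } z\in\operatorname{Pic}X \text{ with } i^*z=-z. \tag{$*$}$$

The moduli spaces of pairs $(X,i)$ used in [CKKM, §4] are Zariski open in arithmetic quotients of the period domain of $T^\perp$ [Jo]. Nonzero anti-invariant algebraic classes have negative square, and the vectors of $T^\perp$ with $-40\le q<0$ form finitely many orbits. So $(*)$ holds outside finitely many divisors. In particular it holds when $\operatorname{Pic}X=T$.

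**Theorem 1.** *Assume that $(X,i)$ satisfies $(*)$.*

1. *If $T\cong U(2)\oplus E_8(-2)$, then $X\cong X_V$ for a smooth Verra fourfold $V$ whose equation $F$ is invariant under $\iota$.*
2. *If $T\cong U(2)\oplus D_4(-1)$, then $X$ is a crepant resolution of $X_V$, where $V'$ has exactly one singular point, and this is a $D_4$ point. Moreover, $i$ induces the covering involution of $X_V$.*

### Previous results

Iliev, G. Kapustka, M. Kapustka and Ranestad [IKKR] constructed $X_V$ and proved that it is of $K3^{[2]}$ type for general $V$. Theorem 1, for a general pair, is the main theorem of Camere, G. Kapustka, M. Kapustka and Mongardi [CKKM, Theorem 1.1]. The relation between $X$ and $V$ in part 2 is spelled out in their §7. I know of no other proof. See [Maz, §2] for a recent account of the known constructions of $X_V$.

The proof in [CKKM] starts from families of Verra fourfolds and shows that they dominate the moduli spaces. It uses derived categories of quadric fibrations, moduli of twisted sheaves, two-torsion line bundles on curves, a determination of fixed loci, irreducibility of the moduli spaces, dimension counts, and a Macaulay2 computation in each case.

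### What is new

We go in the opposite direction and construct $V$ from $X$. None of the tools just listed is needed, nor is the theorem of [IKKR]. The new result is the following.

**Theorem 2.** *Let $X$ be a projective fourfold of $K3^{[2]}$ type, and let $e,f$ be primitive nef classes with $q(e)=q(f)=0$ and $q(e,f)=2$. Let $p=(p_1,p_2)\colon X\to P=\mathbb P^2\times\mathbb P^2$ be the product of their Lagrangian fibrations, with Stein factorisation $X\to\bar X\to P$. Assume that the prime divisors contracted by $p$ are linearly independent in $\operatorname{Pic}X/2\operatorname{Pic}X$.*

*Then $\bar X\cong X_V$ over $P$, for a Verra threefold $V'\subset|e|\times|f|$ canonically attached to $(X,e,f)$.*

The equation of $V'$ is given by formula (6) below. Theorem 1 follows by reading the symmetry or the singularity of $V'$ from $\bar X$. The explicit condition $(*)$ is also new.

Apart from textbook material, we use only the general facts in §2. Several of them rest on the global Torelli theorem, and none concerns Verra varieties. Recovering a cover from the direct image of its structure sheaf is in the spirit of Casnati–Ekedahl [CE] and of the spectral correspondence [BNR].

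## 2. Standard facts

Let $X$ be a projective fourfold of $K3^{[2]}$ type, with symplectic form $\sigma$. A *root* is a class of square $-2$. The *divisibility* of a primitive class $\delta$ is the positive generator of $q(\delta,H^2(X,\mathbb Z))$.

**(F1)** [Be1, EGL] The lattice $H^2(X,\mathbb Z)$ is the sum of an even unimodular lattice and $\langle-2\rangle$. So a primitive class has divisibility $1$ or $2$, and the latter requires $q\equiv2\pmod4$. One has
$$\int_X abcd=q(a,b)q(c,d)+q(a,c)q(b,d)+q(a,d)q(b,c),$$
and $h^0(L)=\binom{q(L)/2+3}{2}$ for every nef and big line bundle $L$.

**(F2)** [BHT, Mo] The ample cone is a connected component of the positive cone minus the walls $\delta^\perp$. Here $\delta\in\operatorname{Pic}X$ is a root, or a class of square $-10$ and divisibility $2$.

**(F3)** [Mar, Theorems 1.2 and 1.11] A prime divisor of negative square is a root of divisibility $1$ or twice a root of divisibility $2$. A root of divisibility $1$ in $\operatorname{Pic}X$ is effective up to sign.

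**(F4)** [Mat; DHMV, Theorem 1.3] A primitive nef isotropic class is the pullback of $\mathcal O(1)$ by a Lagrangian fibration $X\to\mathbb P^2$. The fibres are connected, and the smooth ones are abelian surfaces.

**(F5)** [Na, §1; Wi] Let $X\to\bar X$ be a birational morphism onto a normal projective variety. Outside finitely many points, each singularity of $\bar X$ is analytically the product of an ADE surface singularity with $\mathbb C^2$. There $X$ is the product of the minimal resolution with $\mathbb C^2$.

**(F6)** [Be2, HT] Birational automorphisms of $X$ are isomorphisms in codimension one, and they act faithfully on $H^2(X,\mathbb Z)$ by Hodge isometries.

## 3. Equations and singularities of $X_V$

Let $W_1,W_2$ be three-dimensional vector spaces with volume forms. The variety $P=\mathbb P(W_1^\vee)\times\mathbb P(W_2^\vee)$ parametrises pairs of lines $\ell_j=\mathbb P(L_j)\subset\mathbb P(W_j)$. Write $\mathcal O(k)=\mathcal O_P(k,k)$. Let $E=\Omega_{\mathbb P^2}(1)\boxtimes\Omega_{\mathbb P^2}(1)$ be the bundle with fibre $L_1\otimes L_2$. Then
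$$E(2)\cong T_{\mathbb P^2}\boxtimes T_{\mathbb P^2}\cong\textstyle\bigwedge^3E^\vee,$$
and the Euler sequence and the Künneth formula give
$$H^0(E)=0,\qquad \operatorname{End}E=\mathbb C,\qquad H^0(S^2E^\vee)=S^2(W_1\otimes W_2)^\vee. \tag{1}$$
The determinant of $2\times2$ matrices defines a nondegenerate symmetric form $B\colon E\otimes E\to\mathcal O(-1)$, with $B(u,u)=\det u$. We use the same letter for a quadratic form and its polarisation.

Choose a quadratic form $Q$ on $W_1\otimes W_2$ with $F(x,y)=Q(x\otimes y)$. Then $V$ is cut out by $w^2=Q$ on the cone over $\mathbb P(W_1)\times\mathbb P(W_2)$. Let $\mathbb L$ be the total space of $\mathcal O(1)$, with fibre coordinate $t$. On $\mathbb L$ we have the family of quadratic forms in four variables
$$\Phi=Q|_E-tB.$$
The hypersurface $Y_V=\{\det\Phi=0\}\subset\mathbb L$ is the *EPW quartic section*. Its double cover is
$$X_V=\{(t,v):\ t\in\mathbb L,\ v\in E(2),\ \ \Phi v=0,\ \ \operatorname{adj}\Phi=v\otimes v\}, \tag{2}$$
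where $\operatorname{adj}\Phi=\bigwedge^3\Phi$. The covering involution is $v\mapsto-v$, and $X_V$ is finite over $P$. Equations of this kind are due to O'Grady [OG, §1]; see also [DK].

We check that (2) is the variety of pencils of conics of [IKKR, CKKM]. A $(1,1)$-conic over $(\ell_1,\ell_2)$ lies on the quartic surface
$$\{B=0,\ w^2=Q\}\subset\mathbb P(\mathbb C\oplus L_1\otimes L_2).$$
Its plane misses the vertex of the cone, since otherwise the conic would project to a ruling of $\ell_1\times\ell_2$. So $B$ cuts out the conic on this plane, and the plane lies on exactly one quadric $w^2=\Phi(t)$. Conversely, every plane on such a quadric cuts out a $(1,1)$-conic.

Write the plane as $\{a=0,\ w=m\}$, with $a,m$ linear forms on $L_1\otimes L_2$. Then $\Phi=m^2+ab$ for a linear form $b$. The vector $v=\frac{\sqrt{-1}}2\,m\wedge a\wedge b$ depends only on the plane, and it solves (2). If $\Phi$ has corank $1$, the quadric has two pencils of planes. They are exchanged by $w\mapsto-w$ and give the two solutions $\pm v$. If $\Phi$ has corank $2$, there is one pencil, and $v=0$. Thus the Hilbert scheme of $(1,1)$-conics maps onto $X_V$, and its fibres are exactly these pencils wherever the corank is at most $2$.

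**Lemma 3.**

(a) *At a smooth point of $X_V$, the corank of $\Phi$ is at most $2$.*

(b) *If $(x,y)$ is a singular point of $V'$, then $X_V$ has a singular point over every $(\ell_1,\ell_2)$ with $x\in\ell_1$ and $y\in\ell_2$.*

(c) *Suppose that, at some point with $v\ne0$, $X_V$ is analytically the product of a $D_4$ surface singularity with $\mathbb C^2$. Then $V'$ has a $D_4$ point.*

*Proof.* Consider a point of $X_V$ over $t_0\in\mathbb L$. Put $N=\ker\Phi(t_0)$ and $k=\dim N$. In a suitable analytic frame near $t_0$ we have $\Phi=M\oplus I_{4-k}$, where $M$ is a symmetric $k\times k$ matrix vanishing at $t_0$. Its differential at $t_0$ is a map $dM\colon T_{t_0}\mathbb L\to S^2N^\vee$. For any local section $u$ of $E$ with value $u_0\in N$ at $t_0$,
$$dM(u_0)=d\bigl(\Phi(u)\bigr)_{t_0}. \tag{3}$$

Equations (2) become $Mv=0$ and $\operatorname{adj}M=v\otimes v$, with $v\in\mathbb C^k$. For $k=1$ they say $M=0$, $v=\pm1$. The Zariski tangent space has dimension $5-\operatorname{rk}dM$ for $k=1$, dimension $7-\operatorname{rk}dM$ for $k=2$, and dimension $5+k$ for $k\ge3$. So smoothness forces $k\le2$ and $dM$ surjective. This proves (a).

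(b) Put $u_0=x\otimes y$. The linear form $Q(u_0,\cdot)$ vanishes on $x\otimes L_2+L_1\otimes y=\ker B(u_0,\cdot)$. Hence $u_0\in\ker\Phi(t_0)$ for some $t_0$ over $(\ell_1,\ell_2)$. Extend $u_0$ to a local section $u$ consisting of decomposable tensors. Then $\Phi(u)=Q(u)$ is a pullback of $F$, so its differential vanishes at $t_0$. By (3), $dM$ is not surjective.

(c) Here $k=1$, and $M$ is a unit times $z_1^2+z_2^3+z_3^3$ in suitable coordinates $z_1,\dots,z_5$. Let $u_0$ span $N$. The $t$-derivative in (3) gives $\det u_0=0$, so $u_0=x_0\otimes y_0$.

We describe the hypersurface $\{\Phi(u)=0\}$ in the eightfold $\mathbb P_{\mathbb L}(E)$ near $(t_0,[u_0])$ in two ways. In the frame above, its equation is
$$M+u_2^2+u_3^2+u_4^2.$$

For the second description, choose bases of $W_1,W_2$ adapted to the flags $x_0\in L_1$ and $y_0\in L_2$. Nearby subspaces are spanned by $x=(1,0,\xi_1)$, $x'=(0,1,\xi_2)$ and by $y=(1,0,\eta_1)$, $y'=(0,1,\eta_2)$. Write
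$$u=(x+ax')\otimes(y+by')+s\,x'\otimes y'.$$
Then $\det u=s$, so
$$\Phi(u)=F\bigl((1,a,\xi_1+a\xi_2),(1,b,\eta_1+b\eta_2)\bigr)+s(\rho-t),$$
with $\rho$ independent of $t$. Take $\xi_1+a\xi_2$, $\eta_1+b\eta_2$ and $t'=\rho-t$ as new coordinates. The equation becomes $F_0+st'$, where $F_0$ is the affine equation of $V'$ at $(x_0,y_0)$, and $\xi_2,\eta_2$ do not occur. Since the hypersurface is singular at our point, both $t'$ and $dF_0$ vanish there.

For a singular hypersurface germ, the rank of the quadratic term is an invariant. So is the restriction of the cubic term to the kernel of the quadratic term, up to linear change and scaling. Comparing our two equations, the quadratic term of $F_0$ has rank $2$, and the cubic on its kernel has three distinct linear factors. This characterises a $D_4$ point [AGV]. ∎

## 4. Proof of Theorem 2

By (F1), $p$ is generically finite of degree $e^2f^2=8$. Put $W_1=H^0(e)$ and $W_2=H^0(f)$, so that $P$ is as in §3. Put $\mathcal A=p_*\mathcal O_X$, so that $\bar X=\operatorname{Spec}\mathcal A$. Let $K=\mathbb C(P)$, and let $\operatorname{Tr}$ be the trace of $\mathbb C(X)/K$.

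### Step 1. The Kummer involution

This step reverses the observation of [IKKR] that $Y_V$ is fibred in Kummer surfaces.

Let $A$ be a smooth fibre of $p_1$. For $\gamma,\gamma'\in H^2(X,\mathbb Z)$, (F1) gives $\int_A\gamma\gamma'=2q(\gamma,e)q(\gamma',e)$. In particular $f|_A$ is nef and big, hence ample. Every $\gamma|_A$ has type $(1,1)$, since $\sigma|_A=0$. The Hodge index theorem now gives the well-known equivalence
$$\gamma|_A=0\iff q(\gamma,e)=0. \tag{4}$$

By (F1) there is a class $\theta$ with $q(\theta,e)=1$. Then $f|_A=2\theta|_A$ in cohomology, and $\int_A\theta^2=2$. So, for a suitable origin, the line bundle $f|_A$ is $\mathcal O_A(2\Theta)$ with $\Theta$ a symmetric principal polarisation. All its sections are even [BL, §4.8]. Thus the finite map $\psi\colon A\to\mathbb P^3$ that it defines is invariant under a point reflection $a\mapsto c-a$.

This reflection is unique. Otherwise $\psi$ would be invariant under a translation of finite order $n>1$. Then $f|_A$ and its four sections would descend to an ample bundle on the quotient, where Riemann–Roch gives $h^0=4/n$.

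The same holds on the geometric generic fibre, and by uniqueness the reflection descends to the generic fibre. We obtain a birational involution $\tau$ of $X$ with $p\tau=p$.

The form $\sigma$ identifies the invariant vector fields on $A$ with the cotangent space of the base. So a birational automorphism over the base of $p_1$ sends $\sigma$ to $-\sigma$ exactly when it acts on the general fibre as a point reflection. In particular $\tau^*\sigma=-\sigma$.

Since $\mathcal A$ is the integral closure of $\mathcal O_P$ in $\mathbb C(X)$, the involution $\tau$ acts on it. Its eigensheaves $\mathcal A^+$ and $\mathcal A^-$ are torsion-free of rank $4$. Let $K^+$ be the fixed field of $\tau$.

### Step 2. Poisson brackets give a basis of $\mathcal A^-$

Let $\xi_1,\xi_2$ and $\eta_1,\eta_2$ be local coordinates on the two planes. The fibrations are Lagrangian, so $\{\xi_1,\xi_2\}=\{\eta_1,\eta_2\}=0$. The remaining Poisson brackets form a $\tau$-anti-invariant section
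$$v=\bigl(\{\xi_j,\eta_k\}\bigr)\in H^0\bigl(X,p^*(T_{\mathbb P^2}\boxtimes T_{\mathbb P^2})\bigr)=H^0\bigl(X,p^*E(2)\bigr).$$
Put $J=\det v=B(v,v)$, a nonzero $\tau$-invariant section of $p^*\mathcal O(3)$. Then
$$\sigma^2=\pm2J^{-1}\,d\xi_1\wedge d\xi_2\wedge d\eta_1\wedge d\eta_2.$$
The trace of a regular top-degree form under a proper generically finite map of smooth varieties is regular. Hence
$$\operatorname{Tr}(g/J)\ \text{ is regular for every local section } g \text{ of } \mathcal A. \tag{5}$$

We therefore have morphisms
$$\alpha\colon E(-1)\to\mathcal A^-,\quad u\mapsto B(u,v),\qquad\qquad \beta\colon\mathcal A^-\to E(-1),\quad g\mapsto\operatorname{Tr}(gv/J).$$
The operator $u\mapsto B(u,v)v/J$ is the orthogonal projection onto $v$, so it has trace $1$. Thus $\beta\alpha$ has trace $\operatorname{Tr}(1)=8$. Since $\operatorname{End}E=\mathbb C$, we get $\beta\alpha=2\,\mathrm{id}$.

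So $E(-1)$ is a direct summand of the torsion-free sheaf $\mathcal A^-$, which has the same rank. Hence **$\alpha$ is an isomorphism**.

### Step 3. The equation

By (F1), $h^0(X,e+f)=10$, whereas $h^0(P,\mathcal O(1))=9$. So there is a nonzero section $\lambda$ of $\mathcal A(1)$ with $\operatorname{Tr}\lambda=0$, unique up to a scalar. It is $\tau$-invariant, because $H^0(\mathcal A^-(1))=H^0(E)=0$.

Multiplication by $\lambda$ on $\mathcal A^-$ gives a map $\phi=\alpha^{-1}\lambda\alpha\colon E\to E(1)$. Generically $\mathcal A^-$ is a one-dimensional $K^+$-vector space. So $\chi(t)=\det(t-\phi)$ is the characteristic polynomial of $\lambda$ in $K^+/K$, and $\phi$ is nonzero and traceless. Put
$$Q(u,u')=B(\phi u,u')=\frac12\operatorname{Tr}\frac{\lambda\,B(u,v)\,B(u',v)}{J}. \tag{6}$$
This is symmetric in $u$ and $u'$. By (1) it comes from a quadratic form $Q$ on $W_1\otimes W_2$. We define $F(x,y)=Q(x\otimes y)$. Up to a scalar, $F$ depends only on $(X,e,f)$.

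By definition, $B(\phi u,v)=\lambda B(u,v)$ for all $u$. Since $\phi$ is self-adjoint,
$$\phi v=\lambda v. \tag{7}$$

### Step 4. $\lambda$ generates $K^+$

Suppose it does not. Since $\lambda$ is nonzero with trace zero, it is then quadratic over $K$, with $\lambda^2\in K$. So $\phi^2$ is scalar.

The traceless self-adjoint endomorphisms of $L_1\otimes L_2$ form the space
$$\mathfrak{sl}(L_1)\otimes\mathfrak{sl}(L_2)\cong S^2L_1^\vee\otimes S^2L_2^\vee,$$
and $\phi$ corresponds to $F|_{\ell_1\times\ell_2}$. At a point of $P$, write $\phi=\sum_{j=1}^r a_j\otimes b_j$ with $r$ minimal. Anticommutators in $\mathfrak{sl}_2$ are scalar, so
$$\phi^2=\text{scalar}+\tfrac12\sum_{j<k}[a_j,a_k]\otimes[b_j,b_k].$$
The bracket $\bigwedge^2\mathfrak{sl}_2\to\mathfrak{sl}_2$ is an isomorphism, so $r\le1$.

Any two points of a plane lie on a line. It follows that $F(x,y)F(x',y')=F(x,y')F(x',y)$ identically, so $F=F_1(x)F_2(y)$. Correspondingly $\phi=\phi_1\otimes\phi_2$ globally, with each $\phi_j$ traceless. Therefore
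$$\lambda^2=g_1g_2,$$
where $g_j=-\det\phi_j$ is a nonzero quadratic form on the $j$-th factor of $P$.

A prime divisor of $X$ along which $g_1$ vanishes to odd order must also lie in $\{g_2=0\}$, so $p$ contracts it. The sum of these prime divisors is congruent to $2e$, hence to $0$, modulo $2\operatorname{Pic}X$. By hypothesis there are none.

As $\operatorname{Pic}X$ is torsion-free, $g_1$ is then the square of a section of $e$, that is, of a linear form. The same holds for $g_2$. So $\lambda$ comes from $H^0(P,\mathcal O(1))$, which contradicts $\operatorname{Tr}\lambda=0$.

### Step 5. The isomorphism

Now $\chi$ is the minimal polynomial of $\lambda$. By Euler's formula, $\operatorname{Tr}(\lambda^k/\chi'(\lambda))$ vanishes for $k=0,1,2$ and is a nonzero constant for $k=3$. By (5), $\operatorname{Tr}(\lambda^k/J)$ is a global section of $\mathcal O(k-3)$. So it too vanishes for $k\le2$ and is constant for $k=3$. Since the trace form of $K^+/K$ is nondegenerate,
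$$\chi'(\lambda)=cJ\qquad\text{for some }c\in\mathbb C^*. \tag{8}$$

This has two consequences. First, the pairing $\operatorname{Tr}(gg'/J)$ is regular on $\mathcal A^+$. Its Gram matrix on $1,\lambda,\lambda^2,\lambda^3$ has zeros above the antidiagonal and nonzero constants on it, so it is invertible over $\mathcal O_P$. Hence these four elements are a local basis of $\mathcal A^+$.

Second, $\lambda$ is a simple eigenvalue of the self-adjoint operator $\phi$, with eigenvector $v$. So $\operatorname{adj}(\lambda-\phi)$ is $\chi'(\lambda)$ times the orthogonal projection onto $v$. By (8),
$$\operatorname{adj}(\lambda-\phi)=c\,B(\cdot,v)\,v.$$
Equivalently, $\operatorname{adj}(Q-\lambda B)$ is a nonzero constant times $v\otimes v$. Rescaling $\sigma$ rescales $v$ without changing $Q$, so we may take this constant to be $1$.

Together with (7), this says that $(\lambda,v)$ defines a morphism $\bar X\to X_V$ over $P$. Equations (2) imply $\chi(t)=0$ and $tv=\phi v$, and they express the products of coordinates of $v$ as polynomials in $t$. So the algebra of $X_V$ is locally spanned over $\mathcal O_P$ by $1,t,t^2,t^3$ and the four coordinates of $v$. These eight elements map to a basis of $\mathcal A^+\oplus\mathcal A^-$.

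The morphism is therefore an isomorphism, and it carries $\tau$ to the covering involution. ∎

## 5. Proof of Theorem 1

### 5.1. The two fibrations

Let $R$ be $E_8(-2)$ or $D_4(-1)$, so that $T\cong U(2)\oplus R$. We start with two observations.

**(i)** *Let $\delta\in\operatorname{Pic}X$ have $q(\delta)\ge-10$. If $\delta$ is orthogonal to a nonzero vector of $T\otimes\mathbb R$ of nonnegative square, then $\delta\in T$.*

Indeed, $T$ is hyperbolic, so $q(\delta+i^*\delta)\le0$. Hence $q(\delta-i^*\delta)\ge4q(\delta)\ge-40$, and $(*)$ gives $\delta=i^*\delta$.

**(ii)** *No primitive class of $T$ has divisibility $2$.*

For such a class, $\delta/2$ would lie in $T^\vee$, where $q$ takes integer values. Then $4\mid q(\delta)$, contrary to (F1).

Fix an ample class $\kappa\in T$. Choose a decomposition $T=\langle e,f\rangle\oplus R$ with $q(e)=q(f)=0$ and $q(e,f)=2$. Put $h=e+f$, and make the choice so that $q(h,\kappa)$ is positive and minimal.

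Let $\delta=ae+bf+r$ be a root of $T$ with $q(\delta,\kappa)>0$. Then $2(a+b)=q(\delta,h)\ge0$, since otherwise reflection in $\delta$ would decrease $q(h,\kappa)$. Also $4ab=-2-q(r)\ge-2$, so $ab\ge0$. Thus $a,b\ge0$, and $\delta$ pairs positively with every point of the segments $[\kappa,e)$ and $[\kappa,f)$.

By (i) and (ii), any wall of (F2) that meets the positive cone of $T$ comes from a root of $T$. So no wall meets these segments, and **$e$ and $f$ are nef**. By (F4) we obtain $p=(p_1,p_2)$ as in Theorem 2. We need two more observations.

**(iii)** *Every prime divisor $G$ contracted by $p$ is a root of $R$.*

The divisor $G$ is contracted exactly when $Gh^3=12\,q(G,h)$ vanishes. Then $q(G)<0$, so $G$ is a root of $T$ by (F3), (i) and (ii). In the notation above, $a+b=0$ and $ab\ge0$, so $G\in R$.

**(iv)** *Let $j$ be a birational involution acting as a point reflection on the general fibre $A$ of $p_1$. If $r\in\operatorname{Pic}X$ and $q(r,e)=0$, then $r+j^*r$ is an integral combination of $e$ and roots of $T$.*

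By (4), $r|_A$ lies in $\operatorname{Pic}^0(A)$, on which $j$ acts by $-1$. So $r+j^*r$ is trivial on the general fibre. It is therefore a combination of prime divisors $G$ that do not dominate the base. By (4) these satisfy $q(G,e)=0$. Either $G\in\mathbb Ze$, or $q(G)<0$ and $G$ is a root of $T$ by (F3), (i) and (ii).

### 5.2. The case $R=E_8(-2)$

All squares in $T$ are divisible by $4$, so $T$ has no roots. Hence $h$ is ample and $p$ is finite. Theorem 2 gives $X\cong X_V$. By Lemma 3(b), $V'$ is smooth, and so is $V$. By Lemma 3(a), the Hilbert scheme of $(1,1)$-conics is a $\mathbb P^1$-fibration over all of $X$.

The involution $i$ induces projective transformations $\iota_1$ of $|e|$ and $\iota_2$ of $|f|$. Since $V'$ is canonical, $(\iota_1,\iota_2)$ preserves it.

Suppose that $\iota_1$ is trivial. As $i^*\sigma=-\sigma$, the involution $i$ then acts as a point reflection on the general fibre of $p_1$ (see Step 1). For $0\ne r\in R$, observation (iv) gives $2r\in\mathbb Ze$, which is absurd. So $\iota_1$ is nontrivial, and by symmetry so is $\iota_2$. In suitable coordinates, $(\iota_1,\iota_2)=\iota$ and $\iota^*F=\pm F$.

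If $\iota^*F=-F$, then $F$ vanishes on the product of the two pointwise fixed lines. At the corresponding point of $P$, the form $Q|_E$ is a multiple of $B$. So $\Phi$ has corank $4$ for some $t$, contrary to Lemma 3(a). Hence $\iota^*F=F$, and part 1 is proved.

### 5.3. The case $R=D_4(-1)$

**The contracted divisors.** By (iii) they are roots of $R$, and they pair positively with $\kappa$. Two distinct ones satisfy
$$4\,q(G,G')=G\cdot G'\cdot h^2\ge0, \tag{9}$$
so they are linearly independent. By (F3) and (ii), every root of $R$ is effective up to sign. Its components are contracted, because $h$ is nef and orthogonal to $R$.

The contracted divisors therefore form a set of simple roots $G_0,G_1,G_2,G_3$ of $D_4$, with $G_0$ the central one. They are a basis of the primitive sublattice $R\subset\operatorname{Pic}X$, so they are independent modulo $2$. Theorem 2 gives $\bar X\cong X_V$. As $K_X$ is trivial, $X\to X_V$ is a crepant resolution.

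**The involution.** The map $\tau$ fixes $e,f$ and permutes the $G_j$, so it preserves $T$ and $T^\perp$. For $z\in T^\perp$, the class $r=z+\tau^*z\in T^\perp$ is $\tau$-invariant. It is therefore orthogonal to $\sigma$, hence algebraic. By (iv), $2r\in T$, so $r=0$. Thus $\tau^*=-1$ on $T^\perp$.

If $\tau$ exchanged two of the divisors, say $G_1$ and $G_2$, then $i^*\tau^*$ would be the reflection in $G_1-G_2$. This class is primitive of square $-4$. Integrality of the reflection would force divisibility $2$, contrary to (ii). So $\tau^*=i^*$, and $\tau=i$ by (F6).

**The singularities of $X_V$.** By (9), for $j\ne k$ the intersection $G_j\cap G_k$ has two-dimensional image in $X_V$ exactly when the two roots are adjacent. So all four divisors map onto the same irreducible surface $\Sigma$. By (F5), $\Sigma$ is the only two-dimensional component of $\operatorname{Sing}X_V$.

Over a general point of $\Sigma$, the fibre of $X\to X_V$ is an ADE configuration of curves. Monodromy permutes these curves, and the orbits correspond to the $G_j$. Hence the quotient of the ADE diagram by the monodromy group is the $D_4$ diagram. But the quotient of a connected ADE diagram by a nontrivial group of automorphisms is a path. So the monodromy is trivial, and the transverse singularity along $\Sigma$ is $D_4$.

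**The singularities of $V'$.** The map $G_0\to\Sigma$ is generically a $\mathbb P^1$-fibration, so $\sigma|_{G_0}$ is generically the pullback of a $2$-form on $\Sigma$. This form is nonzero, because a threefold cannot be isotropic for $\sigma$. It is also anti-invariant under $\tau$. So $\tau$ does not fix $\Sigma$ pointwise, which means that $v\ne0$ at a general point of $\Sigma$. By Lemma 3(c), $V'$ has a $D_4$ point.

Finally, let $(x,y)$ be any singular point of $V'$. By Lemma 3(b), the surface $\{(\ell_1,\ell_2):x\in\ell_1,\ y\in\ell_2\}$ lies in the image of $\operatorname{Sing}X_V$ in $P$. It must equal the image of $\Sigma$. This surface determines $(x,y)$, so $V'$ has only one singular point. This proves part 2. ∎

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps I*, Birkhäuser, 1985.

[Be1] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).

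[Be2] A. Beauville, *Some remarks on Kähler manifolds with $c_1=0$*, Progr. Math. 39, Birkhäuser, 1983.

[BHT] A. Bayer, B. Hassett, Y. Tschinkel, *Mori cones of holomorphic symplectic varieties of K3 type*, Ann. Sci. Éc. Norm. Supér. 48 (2015).

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. reine angew. Math. 398 (1989).

[CE] G. Casnati, T. Ekedahl, *Covers of algebraic varieties I*, J. Algebraic Geom. 5 (1996).

[CKKM] C. Camere, G. Kapustka, M. Kapustka, G. Mongardi, *Verra fourfolds, twisted sheaves and the last involution*, arXiv:1706.08955.

[DHMV] O. Debarre, D. Huybrechts, E. Macrì, C. Voisin, *Computing Riemann–Roch polynomials and classifying hyper-Kähler fourfolds*, J. Amer. Math. Soc. 37 (2024); arXiv:2201.08152.

[DK] O. Debarre, A. Kuznetsov, *Double covers of quadratic degeneracy and Lagrangian intersection loci*, Math. Ann. 378 (2020); arXiv:1803.00799.

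[EGL] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).

[HT] B. Hassett, Y. Tschinkel, *Hodge theory and Lagrangian planes on generalized Kummer fourfolds*, Mosc. Math. J. 13 (2013).

[IKKR] A. Iliev, G. Kapustka, M. Kapustka, K. Ranestad, *Hyperkähler fourfolds and Kummer surfaces*, Proc. Lond. Math. Soc. 115 (2017); arXiv:1603.00403.

[Jo] M. Joumaah, *Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type*, Math. Z. 283 (2016).

[Mar] E. Markman, *Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections*, Kyoto J. Math. 53 (2013); arXiv:0912.4981.

[Mat] D. Matsushita, *On isotropic divisors on irreducible symplectic manifolds*, Adv. Stud. Pure Math. 74 (2017).

[Maz] C. Mazzanti, *On the Chow ring of double EPW quartics*, arXiv:2603.02251.

[Mo] G. Mongardi, *A note on the Kähler and Mori cones of hyperkähler manifolds*, Asian J. Math. 19 (2015).

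[Na] Y. Namikawa, *Deformation theory of singular symplectic $n$-folds*, Math. Ann. 319 (2001).

[OG] K. G. O'Grady, *Double covers of EPW-sextics*, Michigan Math. J. 62 (2013); arXiv:1007.4952.

[Wi] J. Wierzba, *Contractions of symplectic varieties*, J. Algebraic Geom. 12 (2003).
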